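# The physics-informed loss does not determine three-dimensional Navier–Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Physics-informed neural networks (PINNs) solve the incompressible Navier–Stokes equations by minimizing the $L^2$ norms of the momentum residual, the divergence and the initial error. We prove that on the three-dimensional torus, for any viscosity and any smooth data, *every* smooth divergence-free field is an almost-everywhere limit of networks whose exactly integrated loss tends to zero. This remains true if the divergence is penalized in $L^q$ with $q<5/2$. For $q\ge 5/2$, a small loss bounds the error with a constant independent of the network. In two dimensions the usual exponent $q=2$ suffices.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $\nu,T>0$. Given a force $f$ and a divergence-free datum $u_0$, put
$$
\mathcal L_q(u,p)=\|\partial_tu+u\cdot\nabla u+\nabla p-\nu\Delta u-f\|_{L^2}^2+\|\operatorname{div}u\|_{L^q}^2+\|u(0)-u_0\|_{L^2(\mathbb T^d)}^2 ,
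$$
where the first two norms are over $(0,T)\times\mathbb T^d$. The standard PINN loss is $\mathcal L_2$. The basic question about the method is whether a small loss implies a small error.

### Previous results

Zeinhofer, Masri and Mardal [1] proved that it does for many linear equations, including the steady Stokes system, with constants independent of the network. They showed that $L^2$ penalties weaken the norm of convergence, and left nonlinear equations open. For Navier–Stokes, the best results I know are the following.

- De Ryck, Jagtap and Mishra [2] pose the question on $\mathbb T^d$ (their Q2). They bound the $L^2$ error in terms of $\mathcal L_2$, with a constant that depends on the network through $\|u\|_{C^1}$ and $\|p\|_{C^0}$.
- Biswas, Tian and Ulusoy [3] change the loss. They penalize the divergence in $L^4_tL^2_x$ and add the $L^4_tH^1_x$ norm of the network. Liu, Li and Yang [4] penalize the divergence in $H^1_tL^2_x$. Both papers treat bounded planar domains, and [3] notes that its argument extends to three-dimensional strong solutions.

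For general nonlinear equations, equivalence of residual and error is known near a solution with stable linearization [5]. Known negative results concern high-dimensional Hamilton–Jacobi–Bellman equations [6] and overfitting of finitely many collocation points [7]. Convex integration [8] makes the residual small only in negative norms. None of these decides whether $\mathcal L_2\to0$ forces convergence to the solution.

### New results

**Theorem 1 (flexibility).** *Let $d=3$ and $1\le q<5/2$, and let $f,u_0$ be smooth. Let $w$ be any smooth divergence-free field on $[0,T]\times\mathbb T^3$. For every $k\in\mathbb N$ and $\varepsilon>0$ there is a smooth pair $(u,p)$ with*
$$
u(0)=u_0,\qquad \mathcal L_q(u,p)<\varepsilon,
$$
*such that $\|u(t)-w(t)\|_{C^k}<\varepsilon$ for all $t$ outside a set of measure less than $\varepsilon$.*

The field $w$ need not be related to the equation or the data. Let $\mathbb P$ be the Leray projection, which preserves constants.

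**Theorem 2 (rigidity).** *Let $d\in\{2,3\}$ and $q_d=(d+2)/2$. Let $u^*\in L^\infty_tH^1_x\cap L^2_tH^2_x$ solve Navier–Stokes with data $u_0$ and $f\in L^2$. There is $C=C(\nu,T,u^*)$ such that every smooth pair $(u,p)$ satisfies*
$$
\sup_{t\le T}\|\mathbb Pu-u^*\|_{L^2}^2+\int_0^T\|u-u^*\|_{H^1}^2\,dt\le C\exp\big(C\|\operatorname{div}u\|_{L^{q_d}}^{q_d}\big)\,\mathcal L_{q_d}(u,p).
$$

**Corollary 3.** *In the setting of Theorem 1 there are $\tanh$ networks $(u_n,p_n)$ with one hidden layer and inputs $(t,\cos2\pi x_i,\sin2\pi x_i)$ such that $\mathcal L_q(u_n,p_n)\to0$ and $u_n(t)\to w(t)$ uniformly for almost every $t$. Hence, if a strong solution exists on $[0,T]\times\mathbb T^3$, then $\mathcal L_q\to0$ forces such networks to converge to it if and only if $q\ge5/2$.*

So the dependence on the network in [2] can be removed in two dimensions and cannot be removed in three. In three dimensions even convergence in measure fails. The remedy is to penalize the divergence in $L^{5/2}$, which needs no additional derivatives.

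Theorem 1 is the main result; Theorem 2 is an energy estimate. Theorem 1 concerns what the value of the loss certifies. It does not say that a particular optimizer will find these networks.

### Idea of the proof

We treat the divergence as a control. At length scale $\ell$ it costs $\ell^{5-2q}$, so it is almost free at small scales. We create a tiny vortex ring of enormous circulation, inflate it until it carries a prescribed momentum, and let it decay under the true equations. Arrays of such rings add an arbitrary shear flow to any state.

Several ingredients are borrowed:

- fast potential flows, from control theory [9];
- generation of diffeomorphisms by gradient flows (compare [10]);
- the $\Omega$-effect of dynamo theory [11];
- expanding coordinates, from cosmology [12];
- the diffusion velocity of vortex methods [13].

Straight jets and moving vortices also serve as building blocks in convex integration [14–16].

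We use standard Navier–Stokes theory [17]: smooth solutions exist locally, and continue while their $L^\infty_tH^1_x$ or $L^4_tL^6_x$ norm is finite. Writing $u(x,t)=\nu\tilde u(x,\nu t)$, we may assume $\nu=1$.

## 2. Proof of Theorem 2

Write $u=v+\nabla\phi$ with $v=\mathbb Pu$. Put $g=\Delta\phi=\operatorname{div}u$ and $E=v-u^*$, and let $\mathcal R$ be the momentum residual. Testing with $E$ removes all gradients and gives
$$
\tfrac12\tfrac d{dt}\|E\|_2^2+\|\nabla E\|_2^2=\int\mathcal R\cdot E-\int(E\cdot\nabla u^*)\cdot E-\int\partial_j\phi\,(\partial_jv_i-\partial_iv_j)E_i .
$$
Insert $v=u^*+E$. The terms containing $u^*$ are at most
$$
C\|\nabla u^*\|_3\big(\|E\|_6+\|\nabla\phi\|_6\big)\|E\|_2\le\tfrac14\|E\|_{H^1}^2+\|g\|_2^2+C\|u^*\|_{H^2}^2\|E\|_2^2 .
$$
After integration by parts, the remaining trilinear term is $\int(\frac12g|E|^2-\partial_i\partial_j\phi\,E_iE_j)$. The Calderón–Zygmund and Gagliardo–Nirenberg inequalities bound it by
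$$
C\|g\|_{q_d}\|E\|_2^{4/(d+2)}\|E\|_{H^1}^{2d/(d+2)}\le\tfrac14\|E\|_{H^1}^2+C\|g\|_{q_d}^{q_d}\|E\|_2^2 .
$$
Gronwall's inequality and $\|\nabla\phi\|_{H^1}\lesssim\|g\|_2$ finish the proof. ∎

## 3. Paths and their cost

From now on $d=3$. By Hölder's inequality we may assume $2\le q<5/2$. Put $\kappa=5-2q\in(0,1]$ and
$$
M(u)=\partial_tu+\operatorname{curl}u\times u+\operatorname{curl}\operatorname{curl}u .
$$
This differs from $\partial_tu+u\cdot\nabla u-\Delta u$ by a gradient, and
$$
M(u+\nabla\phi)=M(u)+\operatorname{curl}u\times\nabla\phi+\nabla\partial_t\phi. \tag{1}
$$

We work on $\mathbb R^3$, on $\Sigma=\mathbb R^2\times(\mathbb R/\mathbb Z)$, or on $\mathbb T^3$. Write $u\simeq u'$ if $u-u'$ is the gradient of a smooth compactly supported function. Cylindrical coordinates are $(r,\theta,z)$, and $B_R$ is the ball of radius $R$ about the origin.

A **path** is a pair $(u,Q)$, compactly supported in space, on a compact time interval divided into finitely many pieces. It is smooth on each closed piece, and the two values of $u$ at each junction are related by $\simeq$. It goes from $\alpha$ to $\beta$ if its first value is $\simeq\alpha$ and its last is $\simeq\beta$. Its **cost** is
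$$
\iint|M(u)-\nabla Q|^2+|\operatorname{div}u|^q\,dx\,dt .
$$
Costs add under concatenation. We often leave $Q$ implicit.

The next identity lets us change the size of a flow. Fix $H\in C_c^\infty(B_{11})$ with $H=|y|^2/2$ on $B_{10}$. Let $V(y,s)$ be a path on $\mathbb R^3$ with $\operatorname{curl}V$ supported in $\overline B_{10}$. Let $\ell(s)>0$ be continuous and piecewise smooth, and let $b\in\mathbb R$. Define $dt=\ell^2ds$, $dX/dt=b/\ell$, and
$$
u(x,t)=\frac1\ell\Big(V+\frac{\ell'}{\ell}\nabla H\Big)\Big(\frac{x-Xe_z}{\ell},s\Big). \tag{2}
$$
We have
$$
V+y\cdot\nabla V=\operatorname{curl}V\times y+\nabla(y\cdot V),\qquad \partial_zV=\operatorname{curl}V\times e_z+\nabla V_z .
$$
By these identities and (1), the terms containing $\ell'$ cancel up to a gradient:
$$
M(u)\simeq\ell^{-3}\big(M(V)-b\operatorname{curl}V\times e_z\big).
$$
Thus if $F\simeq M(V)-b\operatorname{curl}V\times e_z$, then (2) is a path of cost
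$$
\int\Big(\ell^{-1}\|F\|_2^2+\ell^\kappa\big\|\operatorname{div}V+\tfrac{\ell'}\ell\Delta H\big\|_q^q\Big)\,ds. \tag{3}
$$

## 4. Creating circulation at small scales

Put $S_\ell\alpha=\ell^{-1}\alpha(\cdot/\ell)$. The **size** of a path on $\mathbb R^3$ is the sum of its cost, its duration, and the radius of the smallest ball about the origin containing its support. Let $\mathcal P$ be the space of smooth axisymmetric fields $\alpha_re_r+\alpha_ze_z$, compactly supported in $B_4$, whose curl vanishes near the axis.

**Proposition 4.** *Let $\beta\in\mathcal P$ and $\eta>0$. For all sufficiently small $\ell$ there is a path from $0$ to $S_\ell\beta$ of size less than $\eta$.*

*Proof.* Let $\mathcal X$ be the Fréchet space of smooth fields supported in $\overline B_{10}$. For $\alpha\in\mathcal X$, consider all sequences of paths from $0$ to $S_{\ell_n}\alpha_n$ with $\ell_n\to0$ and $\alpha_n\to\alpha$ in $\mathcal X$. Let $J(\alpha)$ be the infimum, over these sequences, of the lower limit of their sizes.

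Then $J(0)=0$ and $J$ respects $\simeq$. A diagonal argument shows that $J$ is lower semicontinuous. Fix an integer $N\ge3/\kappa$. In this proof we use (2) with $b=0$.

**Step 1: transport is free.** Write $\Theta^*\alpha=(D\Theta)^{\mathsf T}\,\alpha\circ\Theta$ for the pullback of $\alpha$ as a one-form. Let $\mathfrak g$ be the set of vector fields in $C_c^\infty(B_{10})$ whose flows satisfy $J(\Theta_t^*\alpha)\le J(\alpha)$ for all $t\in\mathbb R$ and $\alpha\in\mathcal X$.

We first show that $\nabla\phi\in\mathfrak g$ for $\phi\in C_c^\infty(B_{10})$. Take $\ell_n,\alpha_n$ as above. Let
$$
\mathscr La=\operatorname{curl}a\times\nabla\phi+\nabla(a\cdot\nabla\phi)
$$
be the Lie derivative along $\nabla\phi$. For $0\le\tau\le1$, solve the linear transport equations
$$
(\partial_\tau+\mathscr L)a_0=0,\qquad(\partial_\tau+\mathscr L)a_j=-\operatorname{curl}\operatorname{curl}a_{j-1}-\sum_{i+i'=j-1}\operatorname{curl}a_i\times a_{i'},
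$$
with $a_0(0)=\alpha_n$ and $a_j(0)=0$ for $1\le j\le N$. The solutions are bounded in $\mathcal X$, uniformly in $n$. Put $\epsilon=\ell_n^{\kappa/2}$ and
$$
V(y,s)=\epsilon^{-1}\nabla\phi+\sum_{j=0}^N\epsilon^ja_j(y,s/\epsilon),\qquad0\le s\le\epsilon .
$$
Then $M(V)\simeq O(\epsilon^N)$ and $\operatorname{div}V=O(\epsilon^{-1})$. By (3) with $\ell\equiv\ell_n$, the cost is
$$
O\big(\ell_n^{-1}\epsilon^{2N+1}+\ell_n^\kappa\epsilon^{1-q}\big)\to0 .
$$
The duration and radius also tend to zero. Up to a gradient, the final profile is $\Theta_{-1}^*\alpha_n+O(\epsilon)$. Replacing $\phi$ by its multiples gives $\nabla\phi\in\mathfrak g$.

The product and commutator formulas for flows converge in $C^\infty$. By lower semicontinuity, $\mathfrak g$ is therefore a Lie algebra. Now
$$
[\nabla\psi,\nabla\phi]=\nabla(\nabla\psi\cdot\nabla\phi)-2D^2\psi\,\nabla\phi .
$$
Choosing $\psi=y_i^2/2$ near $\operatorname{supp}\phi$ gives $(\partial_i\phi)e_i\in\mathfrak g$ for each $i$. Every vector field in $C_c^\infty(B_5)$ agrees on $B_5$ with a sum of three such fields. Hence
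$$
J(\Theta^*\alpha)\le J(\alpha) \tag{4}
$$
whenever $\operatorname{supp}\alpha\subset B_5$ and $\Theta$ is a flow map of a field in $C_c^\infty(B_5)$.

**Step 2: small corrections are free.** Force is expensive at small scales. We therefore expand, apply the force, and shrink again.

Let $T_\alpha(s)$ be the Taylor polynomial of degree $N$ of the formal solution of $M(V)=0$, $V(0)=\alpha$. It depends continuously on $\alpha\in\mathcal X$, and lies in $\mathcal P$ if $\alpha$ does. In every $C^k$ norm,
$$
M(T_\alpha)(s)=O(|s|^N),\qquad T_{T_\alpha(s')}(s)-T_\alpha(s'+s)=O\big((|s|+|s'|)^{N+1}\big). \tag{5}
$$
The second estimate follows from uniqueness of formal power series solutions.

*Claim.* Fix $\alpha\in\mathcal X$ and $\eta>0$. Let $\delta>0$ be sufficiently small, and let $[s_0,s_1]$ be $[0,\delta]$ or $[-\delta,0]$. There are neighbourhoods $\mathcal U_i$ of $T_\alpha(s_i)$ such that, for all $\beta_i\in\mathcal U_i$ and $0<\ell_i\le(\delta/2)^N$, a path of size less than $\eta$ joins $S_{\ell_0}\beta_0$ to $S_{\ell_1}\beta_1$.

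To prove this, put $V_i(s)=T_{\beta_i}(s-s_i)$. By (5), for small enough neighbourhoods we have $V_1-V_0=O(\delta^{N+1})$ in $C^2$ on $[s_0,s_1]$. Let $V=(1-\vartheta)V_0+\vartheta V_1$, where $\vartheta(s)$ rises from $0$ to $1$ in the middle third and $|\vartheta'|\lesssim1/\delta$. With $m(s)=\min_i|s-s_i|$, we get
$$
|M(V)|\le Cm^N,\qquad|\operatorname{div}V|\le C,
$$
where $C$ depends only on $\alpha$.

On the half of the interval adjacent to $s_i$, take $\ell=\max(\ell_i,m^N)$. This function is continuous. Wherever $\ell'\neq0$, we have $\ell=m^N$ and $|\ell'/\ell|=N/m$. So the integrand in (3) is at most $C(m^N+1+m^{N\kappa-q})\le C$. The size is $O(\delta)$, which proves the claim.

**Step 3: $J=0$ on $\mathcal P$.** Suppose that $\alpha\in\mathcal P$ and $J(\alpha)=0$. Let $a,\psi$ be smooth axisymmetric functions compactly supported in $B_4\setminus\{r=0\}$. The claim on $[0,\delta]$ gives
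$$
J\big(T_\alpha(\delta)+\epsilon a\nabla\theta\big)\le\eta
$$
for all small $\epsilon$. Apply (4) to the differential rotation $\theta\mapsto\theta+\psi/\epsilon$, whose pullback fixes every element of $\mathcal P$. This gives
$$
J\big(T_\alpha(\delta)+\epsilon a\nabla\theta+a\nabla\psi\big)\le\eta .
$$
Letting $\epsilon$, $\delta$ and $\eta$ tend to zero in this order yields $J(\alpha+a\nabla\psi)=0$. We can choose $\psi=r$ or $\psi=z$ near $\operatorname{supp}a$. So we may add to $\alpha$ any element of $\mathcal P$ that vanishes near the axis.

Let $\gamma(\alpha)=\int\alpha_z|_{r=0}\,dz$. If $\alpha'\in\mathcal P$ and $\gamma(\alpha')=0$, then near the axis $\alpha'$ is the gradient of $\int_{-\infty}^z\alpha'_z\,dz'$, which vanishes there outside $B_4$. Cutting this potential off in $r$ shows that $\alpha'$ is $\simeq$ an element of $\mathcal P$ vanishing near the axis. So we may add any element with $\gamma=0$.

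It remains to reach every value $\gamma_0$ of $\gamma$. Take $\alpha_\pm\in\mathcal P$ supported in the unit balls about $\pm2e_z$, with $\gamma(\alpha_\pm)=\gamma_0/2$. Let $\mathsf R$ be the rotation by $\pi$ about a horizontal line through $-2e_z$. Then $\alpha_++\mathsf R^*\alpha_-$ has $\gamma=0$, hence $J=0$. Some flow map as in (4) equals $\mathsf R$ on the lower ball and the identity on the upper ball. Therefore $J(\alpha_++\alpha_-)=0$.

**Step 4: conclusion.** By Step 3, $J(T_\beta(-\delta))=0$. So a path of arbitrarily small size reaches some $S_{\ell_0}\beta_0$, with $\ell_0$ arbitrarily small and $\beta_0$ arbitrarily close to $T_\beta(-\delta)$. The claim on $[-\delta,0]$, with $\alpha=\beta_1=\beta$, continues this path to $S_\ell\beta$. ∎

## 5. Inflating a vortex ring

We use the existence theorem of Fraenkel and Berger [18]; see also [19].

> Let $G$ be bounded, Lipschitz and nondecreasing, with $G=0$ on $(-\infty,0]$ and $G>0$ on $(0,\infty)$. Let $W,k_0>0$. Then there are $\lambda>0$ and an axisymmetric field $U=r^{-1}(-\partial_z\psi\,e_r+\partial_r\psi\,e_z)\in L^2(\mathbb R^3)$, with $\psi$ continuous and zero on the axis, such that
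> $$\operatorname{curl}U=\lambda rG(\Psi)e_\theta,\qquad\Psi=\psi-\tfrac12Wr^2-k_0,$$
> and the core $\{\Psi>0\}$ is nonempty and bounded.

Take $G(s)=e^{-1/s}$ for $s>0$. The closure of the core avoids the axis because $k_0>0$, and $U$ is smooth by elliptic regularity. After rescaling, the closure of the core lies in $B_1$. Put $g=\lambda r^2G(\Psi)$. Then
$$
\operatorname{curl}U=\frac gre_\theta,\qquad\operatorname{curl}\operatorname{curl}U=\frac{\nabla g\times e_\theta}r,\qquad\operatorname{curl}U\times(U-We_z)=\lambda G(\Psi)\nabla\Psi\simeq0. \tag{6}
$$
Our choice of $G$ gives
$$
|\nabla g|+|D^2g|\le C_\delta\,g^{1-\delta}\qquad\text{for all }\delta\in(0,1). \tag{7}
$$
Let $A_*(r,z)=\int_r^\infty g(r',z)\,dr'/r'$. Then $A_*e_z\in\mathcal P$ has the same curl as $U$. Hence $U=A_*e_z+\nabla\Phi_*$, where $-\Delta\Phi_*=\partial_zA_*$ and $|D^j\Phi_*|\lesssim|y|^{-2-j}$ at infinity.

**Proposition 5.** *Let $0<c\le1$ and $\eta>0$. There is a path on $\Sigma$, supported in $\{r\le1/4\}$, with cost and duration less than $\eta$, from $0$ to a field $A_0e_z$. Here $A_0$ is smooth, axisymmetric and supported in $\{r\le1/4\}$, with $\partial_rA_0\le0$ and $\int_\Sigma A_0=c$.*

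*Proof.* Let $\ell_1$ be small and put $\Gamma=c/(\ell_1^2\int A_*)$. By Proposition 4, a path of arbitrarily small size reaches $S_{\ell_0}(\Gamma A_*e_z)$ for some $\ell_0<\ell_1/2$.

Continue with (2), taking $b=\Gamma W$ and $\ell(s)=\ell_1e^s$ for $\log(\ell_0/\ell_1)\le s\le0$. Fix $\chi\in C_c^\infty(B_{1/4})$ equal to $1$ on $B_{1/8}$, and let
$$
V=\Gamma A_*e_z+\Gamma\nabla\big(\chi(\ell y)\Phi_*\big)+\nabla\log\big(1+g/\ell^6\big).
$$
On the core, $V=\Gamma U+\nabla g/(g+\ell^6)$. The added gradient almost cancels the viscous term. Indeed, (6) gives
$$
M(V)-b\operatorname{curl}V\times e_z\simeq F:=\Gamma\,\frac{\ell^6}{g+\ell^6}\,\frac{\nabla g\times e_\theta}r .
$$
By (7) with $\delta=1/2$, $|F|\lesssim\Gamma\ell^3$. So the first term of (3) contributes $O(\Gamma^2\ell_1^5)=O(\ell_1)$.

By (7) with small $\delta$, $|\Delta\log(g+\ell^6)|^q\lesssim\ell^{-\kappa/2}$. This term and $\Delta H$ thus contribute $O(\ell_1^{\kappa/2})$.

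The only other divergence comes from $\chi$. In the original variables it is $O(\Gamma\ell^2)=O(1)$ on a set of bounded volume, and the duration is at most $\ell_1^2$. Hence the cost tends to zero with $\ell_1$, uniformly in $\ell_0$.

Up to a gradient, the final state is a vertical translate of $S_{\ell_1}(\Gamma A_*e_z)$, whose integral is $ce_z$. At each time the path is supported in a ball of radius $1/4$ centred on the axis. Its translates by $\mathbb Ze_z$ are therefore disjoint, and it descends to $\Sigma$. ∎

## 6. Releasing the ring

**Proposition 6.** *There is a constant $C$ with the following property. For $|c|\le1$ and $R\ge10$ there is a path $u$ on $\Sigma$, defined for $0\le t\le2$ and supported in $\{r\le R+1\}$, from $0$ to a field $\bar Ae_z$ supported in the same set. Its cost is at most $Ce^{-R/C}$, and*
$$
\|\bar A\|_1\le|c|,\qquad\Big|\int\bar A-c\Big|\le C|c|e^{-R/C},\qquad\|u(2)\|_6\le C|c| .
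$$

*Proof.* The case $c=0$ is trivial, and reflection in $z$ lets us assume $c>0$. Take the path of Proposition 5 with $\eta=e^{-R}$. Precede it by the zero path so that it lasts one unit of time, and then reset the clock to zero. All constants below are independent of $A_0$.

Let $K$ be the $z$-derivative of the Green function of $-\Delta$ on $\Sigma$. Only nonzero vertical Fourier modes occur in $K$. Hence
$$
|K(x)|\lesssim|x|^{-2}e^{-|x|},\qquad|\nabla K(x)|\lesssim|x|^{-3}e^{-|x|},\qquad\|K*A\|_{H^1}\lesssim\|A\|_2, \tag{8}
$$
where $|x|$ is the distance to the origin in $\Sigma$.

**Step 1: the free solution.** Let $v$ solve the unforced Navier–Stokes equations on $\Sigma$ with divergence-free datum $A_0e_z+\nabla(K*A_0)$. It is axisymmetric without swirl. Write $\operatorname{curl}v=\omega e_\theta$ and $\xi=\omega/r$. Then
$$
\partial_t\xi+v\cdot\nabla\xi=\Delta\xi+\tfrac2r\partial_r\xi. \tag{9}
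$$
This is a heat equation with bounded drift on $\mathbb R^4\times(\mathbb R/\mathbb Z)$. So $\xi\ge0$, and $\xi$ and its derivatives decay faster than any exponential in $r$. This justifies the integrations by parts below. Testing (9) with $\xi$ on $\Sigma$ gives
$$
\tfrac d{dt}\|\xi\|_2^2\le-2\|\nabla\xi\|_2^2. \tag{10}
$$
The enstrophy production is $\int v_r\xi\omega\le\|\xi\|_2\|v\|_4\|\omega\|_4$. By Sobolev's and Gronwall's inequalities, $\|v\|_{H^1}$ stays finite, so $v$ is globally smooth. This is the classical argument of [20].

Put $A=\int_r^\infty\omega\,dr'\ge0$ and $\Phi=K*A$. Then $v=Ae_z+\nabla\Phi$, since both sides are divergence-free $L^2$ fields with the same curl. The momentum equation becomes
$$
\partial_tA\,e_z+\operatorname{curl}v\times v+\operatorname{curl}\operatorname{curl}v=\nabla Q,\qquad Q=-\int_r^\infty(\omega v_z-\partial_z\omega)\,dr'. \tag{11}
$$
Integrating its vertical component shows that $\int A$ is conserved. Thus
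$$
\int A=c,\qquad\int r\omega=\int r^2\xi=2c. \tag{12}
$$

**Step 2: the radial velocity.** We claim that at all times
$$
\|v_r\|_{L^{4/3}(r\ge1)}\lesssim c. \tag{13}
$$
Let $\chi_0(r)$ equal $1$ for $r\le1/4$ and $0$ for $r\ge1/2$. With $\nabla_\perp$ the horizontal gradient,
$$
v_re_r=\nabla_\perp K*(\chi_0A)+K*\nabla_\perp\big((1-\chi_0)A\big).
$$
By (12), both $\chi_0A$ and $\nabla_\perp((1-\chi_0)A)$ have $L^1$ norm $O(c)$. By (8), $K\in L^{4/3}$ and $\nabla K\in L^{4/3}(|x|\ge1/2)$. Young's inequality gives (13).

**Step 3: confinement.** Choose a nondecreasing $C^1$ weight $\zeta(r)$ equal to $0$ on $[0,1]$, to $(r-1)^{16}$ on $[1,3/2]$, and to $e^r$ on $[2,\infty)$. Put $\Xi=\zeta\xi$, so that $\Xi(0)=0$. Test (9) with $\zeta^2\xi$. The last term of (9) contributes $-2\pi\iint(\zeta^2)'\xi^2\,dr\,dz\le0$. Hence
$$
\tfrac12\tfrac d{dt}\|\Xi\|_2^2+\|\nabla\Xi\|_2^2\le\int\big(\zeta'^2+|v_r|\zeta\zeta'\big)\xi^2 .
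$$

For $r\ge1$ we may use two-dimensional Sobolev inequalities in $(r,z)$. On $1<r<2$ we have $\zeta'^2+\zeta\zeta'\lesssim\zeta^{15/8}$. By Hölder's inequality on this region, (12) and (13), its contribution is at most
$$
C\big\|1+|v_r|\big\|_{4/3}\,\|\Xi\|_{15}^{15/8}\,\|\xi\|_1^{1/8}\le Cc^{1/8}\|\Xi\|_{H^1}^{15/8}\le\tfrac14\|\Xi\|_{H^1}^2+Cc^2 .
$$
For $r\ge2$ the integrand is $(1+|v_r|)\Xi^2$. On each square $n<r<n+1$, with the measure $dr\,dz$, and for any $\epsilon>0$,
$$
\int|v_r|\Xi^2\le\|v_r\|_{4/3}\|\Xi\|_8^2\le\epsilon\|\nabla\Xi\|_2^2+C_\epsilon\|\Xi\|_2^2 .
$$
Multiply by $n$ and sum over $n$. Gronwall's inequality then gives
$$
\sup_{t\le1}\|\Xi\|_2^2+\int_0^1\|\nabla\Xi\|_2^2\,dt\lesssim c^2. \tag{14}
$$

**Step 4: smoothing.** We use Nash's method. Tile $\Sigma$ by cubes of side $\varrho=1/n$. At least half of each cube lies in $\{r\ge\varrho/4\}$, and $\int_{r\ge\varrho/4}\xi\lesssim c\varrho^{-2}$ by (12). Poincaré's inequality on each cube gives
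$$
\|\xi\|_2^2\lesssim\varrho^2\|\nabla\xi\|_2^2+c^2\varrho^{-7}.
$$
This extends to all $\varrho\in(0,1]$ with a larger constant. Put $y=\|\xi\|_2^2/c^2$ and optimize in $\varrho$. By (10), $y'\le-y^{9/7}/C$ whenever $y\ge C$. So $y(1)\lesssim1$, whatever the value of $y(0)$.

With (14) this gives $\|(1+r)\omega(1)\|_2\lesssim c$. Hardy's inequality $\|A\|_2\le\|r\omega\|_2$ and (8) now yield
$$
\|v(1)\|_{H^1}+\|\Phi(1)\|_{H^1}\lesssim c. \tag{15}
$$

**Step 5: cutoff.** Call a norm over $[0,1]\times\{r>R\}$ *small* if it is $O(ce^{-R/C})$. We obtain the following in turn.

- By (14) and integration in $r$, both $\omega$ and $A$ are small in $L^\infty_tL^2_x\cap L^2_tH^1_x$, even with the weight $e^{r/4}$. In particular, $A$ is small in $L^\infty_tL^1_x$.
- Split $A$ at $r=R/2$. Apply the kernel bounds in (8) and (12) to the inner part, and the $L^2$ bound in (8) to the outer part. This shows that $\Phi$ is small in $L^\infty_tH^1_x$.
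- Hence $v$ is small in $L^\infty_tL^2_x$. Applying this with $R-1$ and using the interior div–curl estimate, $v$ is small in $L^\infty_tH^1_x$.
- By (11) and the embedding $H^1\subset L^4$, $Q$ is small in $L^2_{t,x}$.

Let $\chi(r)$ decrease from $1$ to $0$ on $[R,R+1]$, with derivatives bounded independently of $R$. Set
$$
u=\chi Ae_z+\nabla(\chi\Phi)=\chi v+\Phi\nabla\chi .
$$
Then $u(0)\simeq A_0e_z$. The divergence $\operatorname{div}u=2\chi'v_r+\Phi\Delta\chi$ is small in $L^q_{t,x}$. By (11), the field $M(u)-\nabla(\chi Q+\chi\partial_t\Phi)$ is supported in $R\le r\le R+1$ and is bounded by
$$
C\big(|Q|+|A|+|\nabla A|+(|\omega|+|A|)(|v|+|\Phi|)\big).
$$
It is therefore small in $L^2_{t,x}$. The remaining assertions hold with $\bar A=\chi A(1)$, by (12), (15) and the first item above. ∎

## 7. Joining any two states

**Proposition 7.** *Any two smooth divergence-free fields on $\mathbb T^3$ can be joined by a path of arbitrarily small cost and duration.*

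*Proof.* Linear interpolation between divergence-free fields $w_0,w_1$ in time $\delta$ costs at most
$$
2\delta^{-1}\|w_1-w_0\|_2^2+C\delta, \tag{16}
$$
where $C$ depends only on their $H^2$ norms. So it suffices to join fields that differ by a trigonometric polynomial.

A divergence-free trigonometric polynomial is a finite sum of shear flows $a(x)e$. Here $e=m/|m|$ for a primitive $m\in\mathbb Z^3$, and $e\cdot\nabla a=0$. So it suffices to join $w$ to $w_*=w+ae$. Constants below may depend on $w$, $a$ and $e$.

**Step 1: geometry.** Lines in direction $e$ are closed, of length $L=|m|$, and are parametrized by a flat two-torus $Y$. For a large integer $n$, put
$$
\sigma=n^{-3},\qquad\rho=\sigma^{5/4},\qquad h=Ln^{-4}=L\sigma^{4/3}.
$$
Thus $h\ll\rho\ll\sigma$, and $L/h$ is an integer.

Divide $Y$ into $\sigma^{-2}$ congruent parallelograms $Y_j$, similar to a fixed one. The column over $Y_j$ is isometric to $Y_j\times(\mathbb R/L\mathbb Z)$. Use coordinates $(y,z)$ on it, with $y=0$ on the central line. The tubes $|y|\le2\rho$ are disjoint and have total volume $O(\rho^2/\sigma^2)$. Divide each column into *cells* of height $h$.

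**Step 2: flattening the background.** Choose a smooth periodic $\phi$ such that $e\cdot\nabla\phi$ equals $e\cdot w$ minus its average along the lines. Put $w'=w-\nabla\phi$. On the $j$th central line,
$$
w'=\lambda_je+b_j(z),
$$
with $\lambda_j$ constant and $b_j\perp e$. Put $g_j=b_j(z)\cdot y$ and $d_j=w'-\lambda_je-\nabla g_j$. Then $d_j=O(|y|)$, and its derivatives are uniformly bounded.

Let $\chi_j$ be a cutoff at scale $\rho$, equal to $1$ for $|y|\le\rho$ and supported in the $j$th tube. Let $\vartheta(t)$ rise from $0$ to $1$ on $[0,h^2]$, with $|\vartheta'|\lesssim h^{-2}$, and then stay equal to $1$. Define
$$
\tilde w=w'-\sum_j\nabla(\chi_jg_j)-\vartheta(t)\sum_j\chi_jd_j,\qquad0\le t\le3h^2 .
$$
Then $\tilde w(0)\simeq w$. For $t\ge h^2$ we have $\tilde w=\lambda_je$ on $|y|\le\rho$.

The fields $\tilde w$ and $\operatorname{curl}\tilde w$ are uniformly bounded. Outside the tubes, so are $M(\tilde w)$ and $\operatorname{div}\tilde w$. Inside the tubes,
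$$
|M(\tilde w)|\lesssim\rho^{-1}+\rho h^{-2},\qquad|\operatorname{div}\tilde w|\lesssim\rho^{-1}.
$$
Since $q<5/2$, the cost is at most
$$
Ch^2\Big(1+\frac{\rho^2}{\sigma^2}\big(\rho^{-2}+\rho^2h^{-4}+\rho^{-5/2}\big)\Big)\lesssim\sigma^{2/3}+\sigma^{1/3}+\sigma^{1/24}.
$$

**Step 3: inserting rings.** Let $U_j$ be the path of Proposition 6 with
$$
c_j=h^{-1}\int_{Y_j}a=O(\sigma^2/h)=O(\sigma^{2/3}),\qquad R=\rho/h-1\sim\sigma^{-1/12}.
$$
For $h^2\le t\le3h^2$, add to $\tilde w$ the fields
$$
u_j=h^{-1}U_j\Big(\frac yh,\ \frac{z-\lambda_j(t-3h^2)}h,\ \frac t{h^2}-1\Big).
$$
Each is supported where $\tilde w=\lambda_je$. By Galilean invariance, it adds only its own residual and divergence. The number of periods and the scaling factors are powers of $\sigma$, whereas the cost in Proposition 6 is $O(e^{-R/C})$. So the added cost tends to zero.

At time $3h^2$ we have $\sum_ju_j\simeq\mu e$, where $\mu$ is the sum of the rescaled functions $\bar A$. The path therefore ends at $w_*+Z_0$, where
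$$
Z_0=\mathbb P\big((\mu-a)e\big)-\mathbb P\sum_j\chi_jd_j .
$$

**Step 4: the remainder is small in a critical norm.** We claim that
$$
\|e^{t\Delta}Z_0\|_{L^4(0,1;L^6)}\to0\qquad\text{as }\sigma\to0. \tag{17}
$$
The projection $\mathbb P$ is bounded on $L^6$, so the second term of $Z_0$ is $O(\rho)$ in $L^6$. For the first term we consider three time ranges.

*Range $t\le h^2$.* There are $O(\sigma^{-2}h^{-1})$ cells. The $L^6$ bound of Proposition 6 gives
$$
\|\mathbb P(\mu e)\|_6\lesssim\Big\|\sum_ju_j(3h^2)\Big\|_6\lesssim(\sigma/h)^{5/3}.
$$

*Range $h^2\le t\le\sigma^{1/4}$.* The integral of $|\mu|$ over each cell is $O(\sigma^2h)$. So $\|\mu\|_1\lesssim1$, and the integral of $|\mu|$ over a ball of radius $\varrho\ge h$ is $O(\varrho^3+\sigma^2\varrho)$. Hence $\|e^{t\Delta}\mu\|_\infty\lesssim1+\sigma^2/t$. Interpolation gives
$$
\|e^{t\Delta}\mu\|_6\lesssim(1+\sigma^2/t)^{5/6}.
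$$

*Range $\sigma^{1/4}\le t\le1$.* Cells have diameter $O(\sigma)$. By the choice of $c_j$, the integrals of $\mu$ and $a$ over each cell agree up to an exponentially small error. Thus $|\int(\mu-a)\psi|\lesssim\sigma\|\psi\|_{C^1}$ for every $\psi$. Taking $\psi$ to be the heat kernel gives
$$
\|e^{t\Delta}(\mu-a)\|_\infty\lesssim\sigma t^{-2}\le\sigma^{1/2}.
$$

Together these give
$$
\int_0^1\|e^{t\Delta}Z_0\|_6^4\,dt\lesssim h^2(\sigma/h)^{20/3}+\sigma^{1/4}\lesssim\sigma^{4/9}+\sigma^{1/4},
$$
which proves (17).

**Step 5: relaxation.** Fix a small $\delta>0$. Continue the path as $w_*+Z$, where
$$
\partial_tZ-\Delta Z+\mathbb P\operatorname{div}(Z\otimes Z+Z\otimes w_*+w_*\otimes Z)=0,\qquad Z(0)=Z_0 .
$$
Then $M(w_*+Z)\simeq M(w_*)$, so the cost up to time $\delta$ is $O(\delta)$.

Let $N(t)=\|Z\|_{L^4(0,t;L^6)}$. We have $\|e^{t\Delta}\mathbb P\operatorname{div}F\|_6\lesssim t^{-3/4}\|F\|_3$. Duhamel's formula, the Hardy–Littlewood–Sobolev inequality and (17) give, for $t\le\delta$,
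$$
N(t)\le o(1)+CN(t)^2+C\delta^{1/4}N(t).
$$
Choose $\delta$ with $C\delta^{1/4}\le1/2$. By continuity, $N=o(1)$ as $\sigma\to0$. In particular, $Z$ stays smooth on $[0,\delta]$.

There is then a time $t_1<\delta/3$ with $\|Z(t_1)\|_2=o(1)$. The energy estimate gives $t_2\in(\delta/3,2\delta/3)$ with $\|Z(t_2)\|_{H^1}=o(1)$. The $H^1$ estimate for small data gives $t_3\in(2\delta/3,\delta)$ with $\|Z(t_3)\|_{H^2}=o(1)$.

Stop at $t_3$ and interpolate linearly to $w_*$ in time $\delta$. By (16), the total cost and duration are $O(\delta)+o(1)$. Choose first $\delta$ and then $\sigma$ small. ∎

## 8. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Divide $[0,T]$ into finitely many intervals $[t_j,t_{j+1}]$ of length $\tau$. The fields $w(t)$ are uniformly bounded in every Sobolev norm. So for small $\tau$ the following holds: the Navier–Stokes solution with force $f$, started from $w(t_j)$ at any time in $[t_j,t_{j+1}]$, exists up to $t_{j+1}$ and stays within $\varepsilon/2$ of $w(t)$ in $C^k$.

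Hold the value $u_0$ for a very short initial time. On each interval, use Proposition 7 to pass from the current state to $w(t_j)$, and then follow this exact solution. The transitions can have arbitrarily small total cost and duration, and $f$ is bounded. We obtain a path for which
$$
\|\mathbb P(M(u)-f)\|_{L^2}^2+\|\operatorname{div}u\|_{L^q}^2<\varepsilon/2, \tag{18}
$$
and which is within $\varepsilon/2$ of $w$ in $C^k$ outside finitely many intervals of total length less than $\varepsilon/2$.

Extend $u$ constantly beyond both endpoints and mollify in time. This preserves $u(0)=u_0$. All jumps of $u$ are gradients, so $\mathbb Pu$ is Lipschitz in time with values in each $C^m$. Moreover,
$$
\mathbb PM(u)=\partial_t\mathbb Pu+\mathbb P(\operatorname{curl}u\times u)+\operatorname{curl}\operatorname{curl}u .
$$
By dominated convergence, (18) persists for a sufficiently fine mollification. The mollified field is within $\varepsilon$ of $w$ outside a set of times of measure less than $\varepsilon$.

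Finally, choose the smooth periodic pressure $p$ that cancels the gradient part of $\partial_tu+u\cdot\nabla u-\Delta u-f$. Then $\mathcal L_q(u,p)$ equals the left side of (18). ∎

*Proof of Corollary 3.* Networks with one hidden $\tanh$ layer are dense in $C^2$ on compact subsets of Euclidean space [21, Theorem 4.1]. The stated inputs embed $[0,T]\times\mathbb T^3$ smoothly in $\mathbb R^7$, and $\mathcal L_q$ is continuous on $C^2$. Approximate the pairs given by Theorem 1 with $\varepsilon=2^{-n}$, and apply the Borel–Cantelli lemma to the exceptional sets. For $q\ge5/2$, apply Theorem 2 and Hölder's inequality. ∎

The same argument covers networks with inputs $(t,x)$ when periodicity is imposed by a penalty, as in [2].

**Bounded domains.** The estimate of Theorem 2 also fails for $q<5/2$ on every bounded domain in $\mathbb R^3$, even with zero data and exact no-slip conditions. In the proof of Proposition 5, take $\Gamma=\ell_1^{-3/4}$ and a cutoff $\chi$ with small fixed support. The cost tends to zero, and the ring travels a distance $O(\Gamma\ell_1)\to0$, while
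$$
\iint|\operatorname{curl}u|^2\gtrsim\Gamma^2\ell_1\to\infty .
$$
Place this path at an interior point so that it ends at time $T$. Smooth it as above in a torus large enough to contain the domain.

Theorem 1 itself uses periodicity, because the rings travel around closed lines many times. Its analogue in bounded domains is not proved here. The proof also uses the standard convective form $u\cdot\nabla u$ of the nonlinearity, and does not cover the form $\operatorname{div}(u\otimes u)$.
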